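\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RO}{\mathscr{R}_0}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{Hyp}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\numberwithin{equation}{section}

\title{Spreading in the nonlocal Kermack--McKendrick model\\ with a heterogeneous susceptible population}
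\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kermack--McKendrick model with age of infection and nonlocal contacts when the initial density of susceptibles is not constant. For a bounded stationary ergodic density on $\R^d$ whose basic reproduction number exceeds one, we prove that a localized outbreak invades a deterministic convex set, given by a Freidlin--G\"artner formula. The population may be subcritical in most of the space. It may vanish on holes that obey a moment condition, and on arbitrary holes if the contact kernel has exponential tails. Behind the front, the solution approaches its final state in mean in every dimension, and uniformly if $d\le6$. Uniform convergence can fail for every $d\ge7$. For $d\ge2$, superexponential kernels and unrestricted holes, there may be no spreading speed at all. For densities without statistical structure we give inner and outer bounds, which coincide in the almost periodic case.
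\end{abstract}

\section{Introduction}

Let $\mathcal S(t,x)$ be the density of susceptible individuals at $x\in\R^d$, and let $I(t,i,x)$ be the density of those who were infected $i$ time units ago. The spatial Kermack--McKendrick model reads
\[
\partial_t\mathcal S=-\Big(\int_0^\infty\tau(i)\,\K*I(t,i,x)\md i\Big)\mathcal S,\qquad
\partial_tI+\partial_iI=-\gamma(i)I,\qquad I(t,0,x)=-\partial_t\mathcal S(t,x).
\]
Here $\tau$ and $\gamma$ are the transmission and recovery rates, and $\K$ is the contact kernel. Let $S_0(x)$ and $I_0(i,x)$ be the initial densities. The cumulative density $\rho=\int_0^tI\md s$ then solves
\begin{equation}\label{edp}
\left\{\begin{aligned}
\partial_t\rho+\partial_i\rho&=I_0(i,x)-\gamma(i)\rho,&&t>0,\ i\in(0,i_\dagger),\ x\in\R^d,\\
\rho(t,0,x)&=S_0(x)\Big(1-\exp\Big(-\int_0^\infty\tau(i)\,\K*\rho(t,i,x)\md i\Big)\Big),&&t>0,\ x\in\R^d,\\
\rho(0,i,x)&=\rho_0(i,x),
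\end{aligned}\right.
\end{equation}
with $\rho_0=0$, where $i_\dagger\in(0,\infty]$ is the maximal age of infection. We also allow $\rho_0\ne0$. All solutions are nonnegative and are understood along characteristics.

Faye, Roquejoffre and Zhang \cite{FRZ} analyzed \eqref{edp} for constant $S_0$, following Diekmann \cite{Diekmann} and Thieme \cite{Thieme}. Their spreading theorem \cite[Theorem 1.3]{FRZ} provides, above the epidemic threshold, a speed $c_*$ with the following property. The solution approaches the stationary state uniformly on $\{|x|\le ct\}$ if $c<c_*$, and tends to zero uniformly on $\{|x|\ge ct\}$ if $c>c_*$. In \cite[Section 6]{FRZ} they ask what remains of this when $S_0$ depends on $x$, and when the habitat has holes or consists of disconnected patches. We extend their theorem to such populations, and we show by counterexamples where the extension stops.

\subsection{Assumptions and main results}

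\begin{Hyp}{(H1) -- Rates.}
The functions $\gamma\in L^1_{loc}([0,i_\dagger))$ and $\tau$ are measurable and nonnegative. With $\pi(i)=e^{-\int_0^i\gamma}$, the function $\omega=\tau\pi$, extended by $0$ beyond $i_\dagger$, satisfies $0<\sigma:=\int_0^\infty\omega<\infty$.
\end{Hyp}

\begin{Hyp}{(H2) -- Kernel and population.}
The kernel $\K\ge0$ is even, $\int\K=1$, and $\int\K(x)e^{\eta|x|}\md x<\infty$ for some $\eta>0$. For some constants $0\le m_0\le M$,
\[
S_0\in\M:=\{S\in L^\infty(\R^d):m_0\le S\le M\}.
\]
Moreover $\K>0$ a.e.\ near the origin, and $\K>0$ a.e.\ in $\R^d$ if $m_0=0$.
\end{Hyp}

\begin{Hyp}{(H3) -- Data.}
The functions $I_0,\rho_0\ge0$ are measurable and compactly supported in $[0,i_\dagger)\times\R^d$, and $I_0+\rho_0\le CS_0$ for some $C$. With $J(i,x):=\int_0^iI_0(s,x)/\pi(s)\md s$, the function $\int_0^\infty\omega(i)J(i,\cdot)\md i$ is not zero a.e.
\end{Hyp}

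The bound by $CS_0$ places the first cases in the inhabited region. It is automatic for bounded data when $m_0>0$. The hypotheses of \cite[Theorem 1.3]{FRZ} imply (H1)--(H3).

We give $\M$ the weak-$*$ topology, for which it is compact and metrizable. We write $S^x=S(\cdot+x)$. The \emph{hull} $\HH$ of $S_0$ is the closure of $\{S_0^x:x\in\R^d\}$. The next generation operator and the basic reproduction number are
\[
L_Sw:=\K*(Sw),\qquad \RO(S):=\sigma\,\big\|w\mapsto\sqrt S\,\K*(\sqrt S\,w)\big\|_{L^2\to L^2}.
\]
We omit $S$ from the notation when $S=S_0$. For a constant density, $\RO=\sigma S_0$. In general, one sufficiently dense town is enough to make $\RO>1$. We sometimes use the stronger condition
\begin{equation}\tag{U}\label{U}
\RO(S)>1\quad\text{for every }S\in\HH.
\end{equation}
It holds if $\sigma\inf S_0>1$, and also if $S_0$ is periodic or Bohr almost periodic with $\RO>1$.

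The first result describes the final state and the way it is reached. It requires no structure on $S_0$. We denote by $u(t,x):=\int_0^\infty\tau(i)\K*\rho(t,i,x)\md i$ the cumulative force of infection.

\begin{thm}\label{thmA}
Assume (H1)--(H3), and that $d\le6$ or \eqref{U} holds.
\begin{itemize}
\item[(i)] With $I_0$ replaced by $0$, problem \eqref{edp} has a nonzero stationary solution $\rho^s$ if and only if $\RO>1$, and it is then unique. We set $\rho^s=0$ when $\RO\le1$.
\item[(ii)] Problem \eqref{edp} has a unique stationary solution $U$. One has $\rho\to U$ locally uniformly as $t\to\infty$, and $U-\rho^s\to0$ as $|x|\to\infty$, uniformly in $i$.
\item[(iii)] Let $V=\int_0^\infty\tau(i)\K*U(i,\cdot)\md i$. For each $\eps>0$ there is $T_\eps$, independent of $(t,x)$, such that
\[
u(t,x)\ge\eps\quad\Longrightarrow\quad|u(t',x)-V(x)|\le\eps\ \text{ for all }t'\ge t+T_\eps.
\]
\end{itemize}
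\end{thm}

By (iii), the outbreak lasts a bounded time at each place. It remains to find when it arrives. Suppose that $\RO>1$, fix a ball $B$ with $\int_BS_0>0$, and set, for $p\in\R^d$,
\begin{equation}\label{defk}
\mathfrak m_n(p):=\int_{\R^d}e^{p\cdot x}S_0(x)\,L^n\one_B(x)\md x,\qquad k(p):=\limsup_{n\to\infty}\mathfrak m_n(p)^{1/n}.
\end{equation}
We shall see that $k(p)\in(1/\sigma,\infty]$ does not depend on $B$. The Laplace transform $\widehat\omega(\lambda)=\int_0^\infty\omega(i)e^{-\lambda i}\md i$ is a decreasing bijection from $[0,\infty]$ onto $[0,\sigma]$. We can therefore define
\begin{equation}\label{defW}
H(p):=\widehat\omega^{-1}\big(1/k(p)\big)\in(0,\infty],\qquad W[S_0]:=\{x\in\R^d:\ p\cdot x\le H(p)\text{ for all }p\in\R^d\}.
\end{equation}
The radius of $W[S_0]$ in the direction $\mathbf e$ is $\inf_{p\cdot\mathbf e>0}H(p)/(p\cdot\mathbf e)$. For constant $S_0$ one has $k(p)=S_0\int\K e^{p\cdot x}\md x$. If $\K$ is also radial, $W[S_0]$ is the ball of radius $c_*$.

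\begin{Hyp}{(H4) -- Ergodic population.}
The density $S_0$ is random. Its law $\PP$ is a Borel probability on $\M$ that is invariant and ergodic under the translations of $\R^d$. One of the following holds.
\begin{itemize}
\item[(a)] $m_0>0$.
\item[(b)] $\K(x)\ge ce^{-\beta|x|}$ a.e., for some $c,\beta>0$.
\item[(c)] $\E\,|\ln\kappa(3\varrho(0))|^q<\infty$ for some $q>d$ and $m>0$, where $\kappa(R):=\operatorname{ess\,inf}_{B_R}\K$ and $\varrho(x)$ is the least radius such that $\int_{B_{\varrho(x)}(x)}S_0=m$.
\end{itemize}
\end{Hyp}

Case (a) allows compactly supported kernels. Case (b) puts no restriction on the holes. Case (c) covers, for instance, a Gaussian kernel and a population of constant density on a union of unit balls centered at Poisson points of any intensity. By ergodicity, $\RO$ is almost surely constant. Our main result is the following.

\begin{thm}\label{thmB}
Assume (H1), (H2) and (H4). The following holds for $\PP$-almost every $S_0$ and all data satisfying (H3). Problem \eqref{edp} has a unique stationary solution $U$. The average of $U(0,\cdot)$ over $B_R$ has a deterministic limit as $R\to\infty$, which is positive if and only if $\RO>1$.

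If $\RO>1$, then $W[S_0]$ is a deterministic compact convex set $W=W_\PP$ with $0$ in its interior, and for every $j\in(0,i_\dagger)$:
\begin{itemize}
\item[(i)] for $\theta>1$,
\[
\lim_{t\to\infty}\ \sup_{x\notin\theta tW,\ 0\le i\le j}\rho(t,i,x)=0;
\]
\item[(ii)] for $0<\theta<1$,
\[
\lim_{t\to\infty}\ \frac1{t^d}\int_{\theta tW}\ \sup_{0\le i\le j}|\rho(t,i,x)-U(i,x)|\md x=0;
\]
\item[(iii)] if $d\le6$ or \eqref{U} holds, then for $0<\theta<1$,
\[
\lim_{t\to\infty}\ \sup_{x\in\theta tW,\ 0\le i\le j}|\rho(t,i,x)-U(i,x)|=0.
\]
\end{itemize}
\end{thm}

When $S_0$ is constant, (i) and (iii) give back \cite[Theorem 1.3]{FRZ} in every dimension. Theorem \ref{thmB} also yields bounds for a single deterministic density.

\begin{thm}\label{thmC}
Assume (H1)--(H3), $m_0>0$ and \eqref{U}. Let $\underline W$ be the intersection of the sets $W_\PP$ over all ergodic laws $\PP$ carried by $\HH$. Then $\underline W$ is a neighborhood of $0$. Conclusion (iii) of Theorem \ref{thmB} holds with $W=\underline W$, and conclusion (i) holds with $W=W[S_0]$. If $S_0$ is Bohr almost periodic, then $\underline W=W[S_0]$.
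\end{thm}

By Theorem \ref{thmB}(i), no inner bound larger than $\underline W$ is valid for all members of the hull.

One would like to remove from Theorem \ref{thmB} both the restriction on the dimension and the alternative (a)--(c). Neither can be removed.

\begin{thm}\label{thmD}
Assume (H1), and let $\K$ be as in (H2).
\begin{itemize}
\item[(i)] Let $d\ge7$ and let $\K$ be radial. There is a stationary ergodic density with $1<\sigma S_0\le2$ and $\RO>1$ such that, almost surely and for all data satisfying (H3), there are $t_n\to\infty$ and $x_n=o(t_n)$ with
\[
\rho(t_n,0,x_n)\to0,\qquad\inf_nU(0,x_n)>0.
\]
\item[(ii)] Let $d\ge2$ and $\sigma M>1$. Suppose that $\K>0$ a.e.\ and that all exponential moments of $\K$ are finite. There is a stationary ergodic density with values in $\{0,M\}$ and $\RO>1$ such that, almost surely, for all data satisfying (H3) and all small $\eps>0$, the radius $X(t):=\sup\{|x|:\rho(t,0,x)\ge\eps\}$ satisfies
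\[
0=\liminf_{t\to\infty}\frac{X(t)}t<\limsup_{t\to\infty}\frac{X(t)}t.
\]
\end{itemize}
\end{thm}

In particular, let $d\ge2$ and let $\K$ be continuous and positive, with $-|x|^{-1}\ln\K(x)\to\beta\in(0,\infty]$ at infinity. Then every bounded stationary ergodic population with $\RO>1$ has a spreading shape if and only if $\beta<\infty$.

\subsection{What is new, and what is borrowed?}

For constant $S_0$, the spreading theorem has been refined in \cite{FRZ2}, where the logarithmic delay is obtained for $d=1$ and compactly supported kernels. We do not pursue that direction. For heterogeneous epidemics, the closest work is that of Ducasse \cite{Ducasse} on thresholds and traveling waves for periodic integral equations. See also \cite{DG,Weinberger} for other periodic models.

Formulas such as \eqref{defW} go back to Freidlin and G\"artner \cite{FG}. Berestycki and Nadin \cite{BN} gave inner and outer bounds for general local Fisher--KPP equations. Liang and Zhou \cite{LZ} treated almost periodic nonlocal equations on the line. Stationary ergodic Fisher--KPP equations in any dimension, with local or nonlocal diffusion, are studied in \cite{YZhang,Zlatos,ZZ}. These last works concern equations without age structure whose zero state is uniformly unstable. Here the solution may decay across arbitrarily large regions, and $U$ need not be bounded below. To our knowledge, Theorems \ref{thmB}--\ref{thmD} and Theorem \ref{thmA}(iii) are new.

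Rossi and Tough \cite{RT} discovered that dimension six is the threshold for uniqueness of steady states, and for their absence at criticality, in the local Fisher--KPP equation. Proposition \ref{regular}(a) and Step 1 of Section \ref{sec7} are nonlocal counterparts of their results, and we claim no priority for that phenomenon. We add that the same threshold governs convergence behind a front, even in ergodic media, where the steady state is unique in all dimensions.

Several tools are adapted from elsewhere. The role of rare favorable regions is familiar from \cite{Sznitman} and from the seeds of Comets and Popov \cite{CP}. Moments of order larger than $d$ appear in Boivin's shape theorem \cite{Boivin}. The passage from ergodic laws to a whole hull follows the idea of \cite{Schreiber,SS}.

Our main device is a passage time for the linearized problem in which a loss of amplitude is allowed, at a fixed price in time. It is subadditive jointly in the displacement and in the logarithm of the amplitude. The nonlinear solution follows its paths and makes up the whole loss in one town at the end. A supporting hyperplane of the time constant then gives \eqref{defW}.

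\paragraph{Outline.} Section \ref{sec2} collects preliminary facts. Section \ref{sec3} treats the stationary problem and proves Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec4}, and Theorem \ref{thmD} in Section \ref{sec5}.

\section{Preliminary results: positivity, comparison and seeds}\label{sec2}

Set $g(s)=1-e^{-s}$ and $\T_Sw=\sigma L_Sg(w)$. Let $\Omega_0=1$ and $\Omega_{n+1}(t)=\int_0^t\omega(i)\Omega_n(t-i)\md i$. Thus $\Omega_n(t)$ is the mass of $\omega^{*n}$ on $[0,t]$. It tends to $\sigma^n$ as $t\to\infty$, and for $\lambda>0$,
\begin{equation}\label{Om}
\Omega_{n+n'}(t+t')\ge\Omega_n(t)\Omega_{n'}(t'),\qquad e^{-\lambda t}\Omega_n(t)\le\widehat\omega(\lambda)^n=\int_0^\infty\lambda e^{-\lambda s}\Omega_n(s)\md s.
\end{equation}
We fix $\lambda_1>0$ such that
\begin{equation}\label{lam}
M\,\widehat\omega(\lambda_1)\int\K e^{\eta|x|}\md x\le\tfrac12.
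\end{equation}
Unless stated otherwise, the constants $c,C>0$ may depend on $S_0$ and on the data.

\subsection{Positivity and compactness}

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] Let $S\in\M$, and let $w\ge0$ be bounded with $Sw$ not zero a.e. On any given closed ball, $L_S^nw$ and $\T_S^nw$ are continuous and positive for all large $n$.
\item[(b)] Let $S_n\to S$ in $\M$, and let $w_n\to w$ locally uniformly with $\sup_n\|w_n\|_\infty<\infty$. Then $L_{S_n}w_n\to L_Sw$ locally uniformly.
\end{itemize}
\end{lem}

\begin{proof}
Convolution with $\K\in L^1$ maps bounded sets of $L^\infty$ to uniformly equicontinuous families. This gives (b), since $S_nw_n\to Sw$ weakly-$*$. Part (a) is clear if $\K>0$ a.e. Otherwise $m_0>0$ and $\K>0$ a.e.\ on some ball $B_r$. The first iterate is then positive somewhere, and each further iterate is positive on the $r$-neighborhood of the positivity set of the preceding one.
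\end{proof}

\subsection{The Volterra equation}

Integration along characteristics gives
\begin{equation}\label{char}
\rho(t,i,x)=\pi(i)\big[S_0(x)g(u(t-i,x))+J(i,x)\big]\qquad\text{for }t>i,
\end{equation}
and shows that \eqref{edp} is equivalent to
\begin{equation}\label{volt}
u(t)=f(t)+\int_0^t\omega(i)\,Lg(u(t-i))\md i,
\end{equation}
where
\[
f(t)=\K*\int_0^\infty\omega(i)\big[J(i,\cdot)-J((i-t)^+,\cdot)\big]\md i+\K*\int_t^\infty\omega(i)\frac{\rho_0(i-t,\cdot)}{\pi(i-t)}\md i.
\]
By (H3), there is $R_0$ such that
\begin{equation}\label{source}
0\le f(t)\le CL\one_{B_{R_0}},\qquad f(t)\to f_\infty:=\K*\int_0^\infty\omega(i)J(i,\cdot)\md i\quad\text{uniformly as }t\to\infty.
\end{equation}
The right-hand side of \eqref{volt} is order preserving. By \eqref{lam} it is a contraction on nonnegative functions for the norm $\sup e^{-\lambda_1t}|u|$. Hence \eqref{volt} has a unique solution. It is bounded, it is the increasing limit of the iterates of $0$, and it lies below every nonnegative supersolution. The functions $u(t,\cdot)$ are uniformly equicontinuous.

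Let $\uu\le u$ be the solution with $\rho_0=0$. Its source is nondecreasing in time, and hence so is $\uu$. Therefore
\begin{equation}\label{step}
\uu(t_0+t)\ge\int_0^t\omega(i)Lg(\uu(t_0+t-i))\md i\ge\Omega_1(t)\,Lg(\uu(t_0)).
\end{equation}
As $t\to\infty$, $\uu$ increases to a solution $V$ of
\begin{equation}\label{stat}
V=f_\infty+\T V.
\end{equation}
The convergence is locally uniform by Dini's theorem, and $V>0$ by (H3) and Lemma \ref{basic}(a). Solutions of \eqref{stat} correspond to stationary solutions of \eqref{edp} through $U=\pi\,[S_0g(V)+J]$. For this $U$ we have
\begin{equation}\label{rhoU}
|\rho(t,i,x)-U(i,x)|\le M|u(t-i,x)-V(x)|\qquad\text{for }t>i.
\end{equation}

\begin{lem}\label{linear}
Let $0\le\phi\le1$, $\uu(t_0)\ge\delta\phi$ and $0<\delta\le\frac14e^{-\lambda_1t}$. Then $\uu(t_0+t)\ge\frac\delta2\Omega_n(t)L^n\phi$ for every $n\ge0$.
\end{lem}

\begin{proof}
By \eqref{Om} and \eqref{lam}, $w_n(s):=\delta\Omega_n(s)L^n\phi\le2^{-n-2}$ for $0\le s\le t$. Since $g(z)\ge(1-z)z$, induction on $n$ with the first inequality in \eqref{step} gives
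\[
\uu(t_0+s)\ge\prod_{l=0}^{n-1}(1-2^{-l-2})\,w_n(s)\qquad\text{for }0\le s\le t.
\]
The product is at least $1/2$.
\end{proof}

\subsection{Seeds}

A \emph{seed} is a pair $(\psi,\nu)$ such that $\sigma\nu>1$, $0\le\psi\le1$, and $\psi$ is continuous and positive on a ball $\overline B_R$ and zero outside it. We say that $S$ \emph{carries} the seed if $L_S\psi\ge\nu\psi$.

\begin{lem}\label{seed}
\begin{itemize}
\item[(a)] If $S$ carries a seed, then $\RO(S)>1$. If $\RO(S)>1$, then some seed is carried by all densities in a neighborhood of $S$.
\item[(b)] For each seed there are $\delta_0,\eps_0,\Lambda>0$ with the following properties. If $S$ carries the seed, then $\T_S(\delta\psi)\ge e^{\eps_0}\delta\psi$ for $0\le\delta\le\delta_0$. If $S_0^y$ carries it and $a\ge0$, then
\begin{equation}\label{ignite}
\uu(t)\ge e^{-a}\psi(\cdot-y)\quad\Longrightarrow\quad\uu(t+\Lambda(a+1))\ge\delta_0\psi(\cdot-y).
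\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) For the first claim, test the operator defining $\RO(S)$ with $\sqrt S\psi$.

For the second, let $\K_N=\min(\K,N)$. The operators $w\mapsto\one_{B_R}\sqrt S\,\K_N*(\one_{B_R}\sqrt Sw)$ converge strongly to the operator defining $\RO(S)$. One of them therefore has norm $\nu'>1/\sigma$. It is compact and symmetric with a nonnegative kernel, so it has an eigenfunction $\varphi\ge0$ with eigenvalue $\nu'$. The continuous function $\Psi=\K_N*(\sqrt S\varphi)$ satisfies $\nu'\Psi=\K_N*(S\one_{B_R}\Psi)$.

This function is positive on $\overline B_R$. That is clear if $\K>0$ a.e. If $m_0>0$, its zeros form a proper subset of $\overline B_R$ that is both open and closed. Take for $\psi$ a multiple of $\Psi\one_{\overline B_R}$, take $\nu\in(1/\sigma,\nu')$, and apply Lemma \ref{basic}(b).

(b) Choose $t_*>0$ and $\delta_0,\eps_0\in(0,1]$ with $\Omega_1(t_*)\nu g(\delta_0)/\delta_0\ge e^{\eps_0}$. By concavity, $\Omega_1(t_*)L_Sg(\delta\psi)\ge e^{\eps_0}\delta\psi$ for $\delta\le\delta_0$. This gives the first claim. For the second, apply \eqref{step} at most $\lceil a/\eps_0\rceil$ times and take $\Lambda=t_*/\eps_0$.
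\end{proof}

\section{Analysis of the stationary problem}\label{sec3}

\subsection{Liouville-type result without source}

For any constant $C_0\ge\sigma M$, the sequence $\T_S^nC_0$ decreases to the largest solution $\overline Z[S]$ of $Z=\T_SZ$. If $\RO(S)\le1$, set $\underline Z[S]=0$. Otherwise take a seed carried by $S$, and let $\underline Z[S]$ be the increasing limit of $\T_S^n(\delta_0\psi)$.

In the latter case, let $w\ge\T_Sw$ be bounded and nonnegative, with $Sw\ne0$. By Lemma \ref{basic}(a), $w\ge\delta\psi$ for some $\delta>0$. Lemma \ref{seed}(b) improves this to $w\ge\delta_0\psi$, so $w\ge\underline Z[S]$. Thus $\underline Z[S]$ is the smallest nonzero solution, and it does not depend on the seed. It is positive everywhere. In all cases we obtain $V\ge\underline Z[S_0]$.

Both $\overline Z$ and $\underline Z$ commute with translations. By Lemmas \ref{basic}(b) and \ref{seed}(a), the map $S\mapsto\overline Z[S](x)$ is upper semicontinuous and the map $S\mapsto\underline Z[S](x)$ is lower semicontinuous. We call $S$ \emph{regular} if $\underline Z[S]=\overline Z[S]$, and we then write $Z[S]$ for this function. The regular densities form a Borel set.

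\begin{prop}\label{regular}
\begin{itemize}
\item[(a)] If $d\le6$, every $S\in\M$ is regular.
\item[(b)] For any translation invariant law on $\M$, almost every $S$ is regular.
\item[(c)] Under \eqref{U}, every $S\in\HH$ is regular.
\end{itemize}
\end{prop}

\begin{proof}
Put $h=\sigma S(g(\overline Z)-g(\underline Z))\ge0$ and $v=\K*h=\overline Z-\underline Z$. Let $a=\sigma S$ if $\RO(S)\le1$, and $a=\sigma Sg(\underline Z)/\underline Z$ otherwise. Since $e^{-z}\le g(z)/z$, we have
\[
h=\sigma Se^{-\underline Z}g(v)\le a\,g(v).
\]
The operator $w\mapsto\sqrt a\,\K*(\sqrt aw)$ has norm at most $1$ on $L^2$. In the first case this is the definition of $\RO(S)\le1$. In the second it follows from Schur's test on $\{a>0\}$, because the operator fixes $\sqrt a\,\underline Z$.

Let $\zeta$ be bounded with compact support. Then
\[
\int\zeta h\,\K*(\zeta h)\le\int_{\{a>0\}}\frac{\zeta^2h^2}a\le\int\zeta^2h\,g(v).
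\]
As $\K$ is even, it follows that
\[
\int\zeta^2h\,(v-g(v))\le\frac12\iint\K(x-y)(\zeta(x)-\zeta(y))^2h(x)h(y)\md x\md y.
\]
Since $0\le v\le\sigma M$ and $h\le\sigma Mv$, we have $v-g(v)\ge ch^2$. Choose $\zeta$ equal to $1$ on $B_R(x_0)$, zero outside $B_{2R}(x_0)$, and with Lipschitz constant $1/R$. In the double integral, one of $x,y$ lies in $B_{2R}(x_0)$. The Cauchy--Schwarz inequality and the finite second moment of $\K$ give
\begin{equation}\label{cacc}
\int_{B_R(x_0)}h^3\le\frac C{R^2}\,\|h\|_{L^2(B_{2R}(x_0))}\,\sup_y\|h\|_{L^2(B_{2R}(y))}.
\end{equation}
Let $A(R)=\sup_y\int_{B_R(y)}h^3<\infty$. By H\"older's inequality and a covering, $A(R)\le CR^{d/3-2}A(R)^{2/3}$. Hence
\[
A(R)\le CR^{d-6},
\]
with $C$ independent of $S$.

(a) If $d\le5$, this forces $h=0$. If $d=6$, it gives $h\in L^3$. The supremum in \eqref{cacc} is then $O(R)$. Splitting $h$ into a compactly supported part and a part that is small in $L^3$, we also get $\|h\|_{L^2(B_{2R})}=o(R)$. So again $h=0$, and $v=0$.

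(b) By stationarity, $\E\int_{B_R}h^3$ is proportional to $R^d$. It must therefore vanish.

(c) The positive lower semicontinuous function $S\mapsto\underline Z[S](0)$ has a minimum $c>0$ on $\HH$. Thus $\underline Z[S]\ge c$ on $\R^d$ for every $S\in\HH$. Suppose that $\theta:=\inf\underline Z/\overline Z$, which is positive, is less than $1$. By strict concavity, there is $\theta'>\theta$ with $g(\theta z)\ge\theta'g(z)$ on $[c,\sigma M]$. Then $\underline Z\ge\T_S(\theta\overline Z)\ge\theta'\overline Z$, a contradiction.
\end{proof}

\subsection{Relaxation to the final state}

\begin{prop}\label{relax}
Let $S_0$ be regular. Then $V$ is the only solution of \eqref{stat}, and $u(t)\to V$ locally uniformly. Suppose further that $S_0^{x_n}\to S$ with $S$ regular.
\begin{itemize}
\item[(a)] If $|x_n|\to\infty$, then $V(x_n)$ and $Z[S_0](x_n)$ both tend to $Z[S](0)$.
\item[(b)] Let $t_n\ge0$ and $s_n\to\infty$. Suppose that $\inf_{B_R(x_n)}\uu(t_n)\ge e^{-o(s_n)}$ for each $R$. Then $u(t_n',x_n)-V(x_n)\to0$ for any sequence $t_n'\ge t_n+s_n$.
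\end{itemize}
\end{prop}

\begin{proof}
Let $Z=Z[S_0]$ and $Z_l=\T^lC_0$, with $C_0=\sigma M+\sup f$. As $V\ge Z$ and $Z_l\ge Z$, concavity gives $g(V+Z_l-Z)\le g(V)+g(Z_l)-g(Z)$. Hence
\[
f_\infty+\T(V+Z_l-Z)\le V+Z_{l+1}-Z.
\]
By induction, any solution $V'$ of \eqref{stat} satisfies $V'\le V+Z_l-Z$, so $V'\le V$. Also $V'\ge\uu$ by comparison, so $V'=V$. The same induction, applied to \eqref{volt} with \eqref{source}, gives
\begin{equation}\label{above}
\limsup_{t\to\infty}\ \sup_{\R^d}\big(u(t)-V-Z_l+Z\big)\le0\qquad\text{for every }l.
\end{equation}
Together with $u\ge\uu$ and Dini's theorem, this proves the local uniform convergence.

(a) Semicontinuity gives $Z(x_n)\to Z[S](0)$, whether or not $|x_n|\to\infty$. If $|x_n|\to\infty$, every limit point of $V(\cdot+x_n)$ solves $w=\T_Sw$, and so lies below $Z[S]$. Since $V\ge Z$, the claim follows.

(b) We have $Z_l(x_n)\to(\T_S^lC_0)(0)$, and this limit decreases to $Z[S](0)$ as $l\to\infty$. Thus \eqref{above} gives $\limsup(u(t_n',x_n)-V(x_n))\le0$.

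For the lower bound we argue along subsequences. The case of bounded $x_n$ is settled, so let $|x_n|\to\infty$. If $\RO(S)\le1$, then $V(x_n)\to0$ by (a), and we are done. Otherwise $S$ and all $S_0^{x_n}$ with $n$ large carry a common seed. By \eqref{ignite}, $\uu(t_n+s_n/2)\ge\delta_0\psi(\cdot-x_n)$ for large $n$. Apply \eqref{step} $l$ times with $t=s_n/(2l)$, and use Lemma \ref{basic}(b). This gives
\[
\liminf_{n\to\infty}\uu(t_n+s_n,x_n)\ge\T_S^l(\delta_0\psi)(0).
\]
As $l\to\infty$, the right-hand side tends to $Z[S](0)=\lim V(x_n)$.
\end{proof}

\subsection{Long time behavior -- Proof of Theorem \ref{thmA}}

All members of the compact set $\HH$ are regular by Proposition \ref{regular}. This gives (i). Proposition \ref{relax} and \eqref{rhoU} give (ii).

For (iii), we first compare $u$ with $\uu$. Choose $t_0$ such that $\Omega_1(t_0)>0$ and $\uu(t_0)\ge c>0$ on $B_{R_0}$. For $A\ge1$ and at times later than $t_0$, we have
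\[
Ag(\uu)\ge g(A\uu)+(Ag(c)-1)\one_{B_{R_0}}.
\]
For $A$ large, $w(t)=A\uu(t+2t_0)$ therefore satisfies
\[
w(t)\ge\Omega_1(t_0)(Ag(c)-1)L\one_{B_{R_0}}+\int_0^t\omega(i)Lg(w(t-i))\md i.
\]
By \eqref{source} it is a supersolution of \eqref{volt}. Hence $u(t)\le A\uu(t+2t_0)$.

Suppose that (iii) fails. Then there are sequences with $u(t_n,x_n)\ge\eps$, $s_n\to\infty$ and $|u(t_n+2s_n,x_n)-V(x_n)|>\eps$. Necessarily $|x_n|\to\infty$. Along a subsequence, $S_0^{x_n}\to S$ and $\uu(t_n+2t_0,\cdot+x_n)\to w_\infty$ locally uniformly, with $w_\infty(0)>0$. Monotonicity in time gives $w_\infty\le\T_Sw_\infty$, so $Sw_\infty\ne0$.

By \eqref{step} and Lemma \ref{basic}(b), $\liminf\uu(t_n+s_n,\cdot+x_n)\ge\T_S^lw_\infty$ locally uniformly, for every $l$. By Lemma \ref{basic}(a), Proposition \ref{relax}(b) applies with $t_n+s_n$ in place of $t_n$. This is a contradiction.\qed

\section{Proofs of the spreading results}\label{sec4}

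\subsection{Exponential upper bound}

In this subsection $S_0\in\M$ is any density with $\RO>1$. By Lemma \ref{basic}(a), for any ball $B'$ and every large $l$ we have $\one_{B'}\le C_lL^l\one_B$. Hence $k(p)$ does not depend on $B$, and $k(p)<\infty$ implies that all $\mathfrak m_n(p)$ are finite. A seed gives $k(p)\ge\nu>1/\sigma$. Finally, $k(p)\le M\int\K e^{p\cdot x}\md x$, so $H$ is bounded on $\{|p|\le\eta\}$. Thus $W[S_0]$ is compact and convex, and it contains $0$.

\begin{prop}\label{outer}
For each $\eps>0$,
\[
\sup\{u(s,x):\ s\le t,\ \operatorname{dist}(x,tW[S_0])\ge2\eps t\}\to0\qquad\text{as }t\to\infty.
\]
\end{prop}

\begin{proof}
Since $g(z)\le z$, iterating \eqref{volt} from $0$ gives $u(s)\le C\sum_n\Omega_n(s)L^{n+1}\one_{B_{R_0}}$. If $\lambda>H(p)$, then $\widehat\omega(\lambda)k(p)<1$, and \eqref{Om} yields
\[
\int e^{p\cdot x}S_0(x)u(s,x)\md x\le Ce^{\lambda s}.
\]
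Let $W_\eps$ be the closed $\eps$-neighborhood of $W[S_0]$. By compactness, there are $\delta>0$ and finitely many pairs $(p,\lambda)$, with $\lambda>H(p)$, such that $\max_{(p,\lambda)}(p\cdot x-\lambda)\ge\delta$ on $\partial W_\eps$. By scaling, the same inequality holds outside $W_\eps$. Therefore
\[
\int_{\R^d\setminus tW_\eps}S_0\,u(s)\md x\le Ce^{-\delta t}\qquad\text{for }s\le t.
\]
Insert this in \eqref{volt}. For $(s,x)$ as in the statement and any $N>0$,
\[
u(s,x)\le f(s,x)+\sigma M\int_{|z|\ge\eps t}\K+CNe^{-\delta t}+\sigma M\int(\K-N)^+.
\]
Let $t\to\infty$, and then $N\to\infty$.
\end{proof}

\subsection{A linear passage time}

From here to the end of Section \ref{secB} we assume (H4) and $\RO>1$. Besides Birkhoff's theorem, we use three classical facts \cite{Kingman,Krengel}.
\begin{itemize}
\item[(E1)] If $F$ is bounded and Borel, then almost surely $t^{-d}\int_{tA}F(S_0^x)\md x\to|A|\,\E F$ for every ball $A$.
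\item[(E2)] If $F\in L^1(\PP)$ and $\Gamma$ is a lattice, then almost surely $\sup_{R\ge1}R^{-d}\sum_{z\in\Gamma\cap B_R}|F(S_0^z)|<\infty$.
\item[(E3)] Let $\Phi$ preserve $\PP$, and let $X_n\ge0$ be integrable with $X_{n+n'}\le X_n+X_{n'}\circ\Phi^n$. Then $X_n/n$ converges almost surely and in $L^1$.
\end{itemize}
The alternative (a)--(c) in (H4) enters only through the next lemma.

\begin{lem}\label{bumps}
There are deterministic $r,c_0>0$, $q>d$ and $n_1,n_2\in\{0,1,2\}$, and there are functions $\phi_x=\phi_0[S_0^x](\cdot-x)$ and $\xi(x)=\xi[S_0^x](0)\ge1$, such that $\E\,\xi(0)^q<\infty$ and the following holds almost surely. One has $c_0\one_{B_r(x)}\le\phi_x\le1$ and
\begin{align}
L^{n_1}\phi_y&\ge e^{-\xi(x)}\phi_{y'}&&\text{for }y,y'\in B_r(x),\label{b1}\\
L^{n_2}w&\ge e^{-\xi(x)}\Big(\int_{B_r(x)}S_0w\Big)\phi_x&&\text{for bounded }w\ge0.\label{b2}
\end{align}
Moreover $c\one_B\le\phi_0\le Ce^{-\eta|\cdot|}$ for some ball $B$ with $\int_BS_0>0$. Finally, if $w\ge0$ is bounded and $S_0w\ne0$, then $L^nw\ge c\phi_0$ for some $n$ and some $c>0$.
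\end{lem}

\begin{proof}
In case (a), $\K*\K\ge\K_1*\K_1$, which is continuous and positive at $0$. Choose $r$ so that $\K*\K$ has a positive lower bound on $\overline B_{4r}$. Since $L^2w\ge m_0\K*\K*(S_0w)$, we may take $\phi_x=\one_{\overline B_r(x)}$, $n_1=n_2=2$ and $\xi$ constant.

In case (b), necessarily $\beta>\eta$. Take $\phi_x=e^{-\beta|\cdot-x|}$, $r=1$, $n_1=0$, $n_2=1$ and $\xi$ constant.

In case (c), the function $\varrho$ is $1$-Lipschitz and $\varrho\ge4r:=(m/(M|B_1|))^{1/d}$. Take $\phi_x=\one_{B_{\varrho(x)}(x)}$, $n_1=n_2=1$ and $\xi=1+|\ln m|+|\ln\kappa(3\varrho)|$. For $y,y'\in B_r(x)$, a point of $B_{\varrho(y)}(y)$ and a point of $B_{\varrho(y')}(y')$ are at distance less than $2\varrho(x)+4r\le3\varrho(x)$. This gives \eqref{b1} and \eqref{b2}.

The last claim follows from Lemma \ref{basic}(a) in cases (a) and (c). In case (b) it holds with $n=1$.
\end{proof}

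We measure the size of $\uu$ near $x$ by the \emph{deficit}
\[
D(t,x):=\inf\{a\ge0:\ \uu(t)\ge e^{-a}\phi_x\}.
\]
It is nonincreasing in $t$. Since $V>0$, Lemmas \ref{linear} and \ref{bumps} show that $D(t,0)<\infty$ for large $t$.

\begin{lem}\label{good}
There are deterministic constants $\Lambda\ge1/\lambda_1$ and $C_1$, and a Borel set $\G\subset\M$ with $\PP(\G)>0$, such that for $S_0^y\in\G$,
\[
D(t,y)\le a\quad\Longrightarrow\quad D(t+\Lambda a+C_1,y)\le C_1.
\]
\end{lem}

\begin{proof}
By Lemma \ref{seed}(a) and separability, some seed $(\psi,\nu)$ is carried with positive probability. By Lemmas \ref{basic}(a) and \ref{bumps}, there are fixed $n,n',c$ such that $L^n\phi_0\ge c\psi$ and $L^{n'}\psi\ge c\phi_0$ on a subset $\G$ of this event with positive probability.

Let $S_0^y\in\G$ and $D(t,y)\le a$. Lemma \ref{linear} gives $\uu(t+C)\ge e^{-a-C}\psi(\cdot-y)$. Now apply \eqref{ignite}, and then Lemma \ref{linear} again. All the constants depend only on the seed and on $n,n',c$. The conclusion persists if $\Lambda$ is increased.
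\end{proof}

We call $y$ \emph{good} if $S_0^y\in\G$. By (E1), almost surely the distance from $x$ to the set of good points is $o(|x|)$.

For $h\in\R$, a pair $(t,b)\in[0,\infty)^2$ is a \emph{link from $x$ to $y$ with gain $h$} if
\[
e^b\,\Omega_n(t)L^n\phi_x\ge e^h\phi_y\qquad\text{for some }n\ge0.
\]
The number $b$ records a loss of amplitude. By Lemma \ref{linear}, a link with gain $0$ gives
\begin{equation}\label{transport}
D(t_0+t,y)\le\max\{D(t_0,x),\ \lambda_1t+2\}+b+1.
\end{equation}
By Lemma \ref{good}, a loss $b$ can be made up at a good point in time $\Lambda b$. This suggests the definition
\[
T(x,y;h):=\inf\{t+\Lambda b:\ (t,b)\text{ is a link from }x\text{ to }y\text{ with gain }h\}.
\]
The infimum may be restricted to rational pairs, so $T$ is measurable. Links can be concatenated thanks to \eqref{Om}, and hence
\begin{equation}\label{subadd}
T(x,z;h+h')\le T(x,y;h)+T(y,z;h').
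\end{equation}
The function $T$ is $\Lambda$-Lipschitz in $h$, and $T(x,x;h)=0$ for $h\le0$. By \eqref{b1}, there is a deterministic $C$ such that
\begin{equation}\label{local}
T(y,y';0)\le C\xi(x)\qquad\text{for }y,y'\in B_r(x).
\end{equation}

\begin{prop}\label{shape}
There is a deterministic, convex, positively $1$-homogeneous function $\mu:\R^{d+1}\to[0,\infty)$ such that, almost surely,
\begin{equation}\label{unif}
T(0,y;h)=\mu(y,h)+o(|y|+|h|)\qquad\text{as }|y|+|h|\to\infty.
\end{equation}
It satisfies $\mu(0,-1)=0$ and $\lambda_1\mu(y,h)\ge(h+\eta|y|)^+$. Moreover, almost surely,
\begin{equation}\label{morrey}
T(x,y;0)\le CR^{d/q}(1+|x-y|)^{1-d/q}\qquad\text{for all }R\ge1\text{ and }x,y\in B_R.
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma=\frac r{2d}\Z^d$. By (E2), $\sum_{z\in\Gamma\cap B_R}\xi(z)^q\le CR^d$ for $R\ge1$. In particular,
\begin{equation}\label{xi}
\xi(z)\le C(1+|z|)^{d/q}\qquad\text{for }z\in\Gamma.
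\end{equation}
By \eqref{subadd} and \eqref{local}, the function $T(x,\cdot\,;0)$ varies by at most $C\xi(z)$ between $z\in\Gamma$ and a neighbor of $z$. On a centered cube of side $O(R)$, its multilinear interpolation $\varphi$ thus satisfies $\|\nabla\varphi\|_{L^q}\le CR^{d/q}$. Morrey's inequality on this cube reads
\[
|\varphi(z)-\varphi(z')|\le C(d,q)\,|z-z'|^{1-d/q}\,\|\nabla\varphi\|_{L^q}.
\]
Apply it to the lattice points nearest to $x$ and $y$. With \eqref{local} and \eqref{xi}, this proves \eqref{morrey}.

Fix $(v,h)$. The variables $X_n=T(0,nv;nh)$ are integrable by \eqref{subadd} and \eqref{local}, so (E3) applies. By \eqref{morrey}, the limit of $X_n/n$ is invariant under all translations. It is therefore the constant
\[
\mu(v,h)=\lim_{s\to\infty}s^{-1}\E\,T(0,sv;sh).
\]
This formula and \eqref{subadd} show that $\mu$ is homogeneous and subadditive, hence convex and continuous. Almost surely, the convergence holds for all rational $(v,h)$. Approximate the unit sphere of $\R^{d+1}$ by finite sets of rational points. Then \eqref{morrey} and the Lipschitz bound in $h$ give \eqref{unif}.

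Finally, \eqref{Om} and \eqref{lam} give $\Omega_n(t)L^n\phi_0(y)\le Ce^{\lambda_1t-\eta|y|}$. Evaluating the inequality that defines a link from $0$ to $y$ at the point $y$, we find
\[
h+\eta|y|-C\le\lambda_1t+b\le\lambda_1(t+\Lambda b).
\]
This proves the lower bound on $\mu$.
\end{proof}

Set $W_\mu:=\{v:\mu(v,0)\le1\}$. This set is deterministic, compact and convex, and $0$ lies in its interior.

\subsection{Lower bound and identification of the shape}

\begin{prop}\label{inner}
Almost surely, $W_\mu\subset W[S_0]$, and for all data satisfying (H3) and all $\theta\in(0,1)$,
\[
\sup_{x\in\theta tW_\mu}D(t,x)=o(t)\qquad\text{as }t\to\infty.
\]
\end{prop}

\begin{proof}
\emph{Step 1: one velocity.} Let $v$ be rational with $\mu(v,0)<1$. For an integer $N\ge1$, put
\[
\vartheta_l=1+T(lNv,(l+1)Nv;0).
\]
By Birkhoff's theorem, $n^{-1}\sum_{l<n}\vartheta_l\to1+Y_N$ almost surely, where $Y_N$ is a conditional expectation of $T(0,Nv;0)$. In particular, $\max_{l<n}\vartheta_l=o(n)$. Conditional expectations contract $L^1$, so $Y_N/N\to\mu(v,0)$ in $L^1$. Hence, almost surely, there is $N$ with $1+Y_N+\Lambda<N$. Fix such an $N$.

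Choose links $(t_l,b_l)$ from $lNv$ to $(l+1)Nv$, with gain $0$ and $t_l+\Lambda b_l\le\vartheta_l$. Start at a time $t'$ with $D(t',0)<\infty$, and iterate \eqref{transport}. We obtain
\begin{align*}
D\Big(t'+\sum_{l<n}t_l,\ nNv\Big)&\le\max\Big\{D(t',0),\ \lambda_1\max_{l<n}\vartheta_l+2\Big\}+\sum_{l<n}(b_l+1)\\
&=\sum_{l<n}b_l+n+o(n).
\end{align*}
There is a good point $y$ within distance $o(n)$ of $nNv$. By \eqref{morrey} and \eqref{transport}, moving to $y$ adds $o(n)$ to the time and to the bound on the deficit. By Lemma \ref{good}, the deficit at $y$ is at most $C_1$ by the time
\[
\sum_{l<n}(t_l+\Lambda b_l)+\Lambda n+o(n),
\]
which is less than $nN$ for large $n$. Taking $n=\lfloor t/N\rfloor$, we get points $y_t$ such that
\begin{equation}\label{reach}
y_t=tv+o(t),\qquad D(t,y_t)\le C_1\quad\text{for large }t.
\end{equation}
The exceptional null set does not depend on the data. Since $u(t,y_t)\ge c_0e^{-C_1}$, Proposition \ref{outer} shows that $v\in W[S_0]$. By density, $W_\mu\subset W[S_0]$.

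\emph{Step 2: all velocities.} Fix $\theta'\in(\theta,1)$ and $\eps>0$. Choose finitely many $v$ as in Step 1 so that the points $\theta'v$ form an $\eps$-net of $\theta W_\mu$. For large $t$, each $x\in\theta tW_\mu$ is within $2\eps t$ of one of the corresponding points $y_{\theta't}$. By \eqref{morrey}, there is a link $(s,b)$ from that point to $x$, with gain $0$ and $s+\Lambda b\le C\eps^{1-d/q}t$. Here $C$ does not depend on $\eps$. For small $\eps$ we have $s\le(1-\theta')t$. Then \eqref{transport} and \eqref{reach} give $D(t,x)\le C\eps^{1-d/q}t$ for large $t$. Let $\eps\to0$.
\end{proof}

\begin{prop}\label{ident}
Almost surely, $W[S_0]=W_\mu$.
\end{prop}

\begin{proof}
Let $\mu(x,0)>1$. We must show that $x\notin W[S_0]$. By convexity and homogeneity, there is $(p_0,b_0)$ such that $\mu(y,h)\ge p_0\cdot y+b_0h$ for all $(y,h)$, and $p_0\cdot x=\mu(x,0)$. Since $\mu(0,-1)=0$, we have $b_0\ge0$. We also have
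\[
2\lambda_1\mu(y,h)\ge h+\eta|y|+\big|h+\eta|y|\big|\ge h+\tfrac12(\eta|y|+|h|).
\]
Take a convex combination of these two lower bounds for $\mu$, with a small weight on the second. We obtain $p_1\in\R^d$ and $b_1,\eps_1>0$ such that
\[
p_1\cdot x>1,\qquad\mu(y,h)\ge p_1\cdot y+b_1h+2\eps_1(|y|+|h|)\quad\text{for all }(y,h).
\]
Given $z\in\Gamma$, $n\ge0$ and $t\ge0$, define $h$ by $e^h=\Omega_n(t)\int_{B_r(z)}S_0L^n\phi_0$, provided this number is positive. By \eqref{b2} and \eqref{Om}, $T(0,z;h)\le t+C\xi(z)$. With \eqref{unif} and \eqref{xi}, it follows that
\[
p_1\cdot z+b_1h+\eps_1|z|\le t+C,
\]
where $C$ does not depend on $z,n,t$. Put $\lambda=1/b_1$ and $p=\lambda p_1$. Then
\[
\Omega_n(t)\int_{B_r(z)}e^{p\cdot y}S_0\,L^n\phi_0\md y\le Ce^{\lambda t-\lambda\eps_1|z|}.
\]
Sum over $z\in\Gamma$ and use $\phi_0\ge c\one_B$. This gives $\Omega_n(t)\mathfrak m_n(p)\le Ce^{\lambda t}$.

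For $\lambda'>\lambda$, integration against $\lambda'e^{-\lambda't}$ shows that $\widehat\omega(\lambda')^n\mathfrak m_n(p)$ is bounded in $n$. Hence $H(p)\le\lambda'$. We conclude that $H(p)\le\lambda<p\cdot x$.
\end{proof}

\subsection{Spreading properties -- Proof of Theorem \ref{thmB}}\label{secB}

The first part of the theorem does not use $\RO>1$. Almost every $S_0$ is regular, so $U$ is unique by Proposition \ref{relax}. By inner regularity of $\PP$, there are compact sets $\mathcal C_l$ of regular densities with $\PP(\mathcal C_l)\ge1-1/l$. By (E1), the set $\{x:S_0^x\notin\mathcal C_l\}$ has density at most $1/l$. Off this set, $V-Z[S_0]\to0$ at infinity by Proposition \ref{relax}(a). So $U(0,\cdot)$ has the same spatial mean as the stationary field $S_0g(Z[S_0])$. That mean is deterministic, and it is positive exactly when $\RO>1$.

Now let $\RO>1$. The properties of $W$ follow from Proposition \ref{ident}. Statement (i) follows from Proposition \ref{outer} and \eqref{char}.

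Let $\mathcal C$ be a compact set of regular densities, and let $\theta<1$. We claim that
\begin{equation}\label{onC}
\sup\{|\rho(t,i,x)-U(i,x)|:\ x\in\theta tW,\ S_0^x\in\mathcal C,\ 0\le i\le j\}\to0.
\end{equation}
Take $t_n\to\infty$, and take $x_n$ and $i_n$ as in the supremum. Along a subsequence, $S_0^{x_n}$ converges in $\mathcal C$. Fix $\theta'\in(\theta,1)$. Since $\uu(t,x)\ge c_0e^{-D(t,x)}$, Proposition \ref{inner} gives
\[
\inf_{B_R(x_n)}\uu(\theta't_n)\ge e^{-o(t_n)}\qquad\text{for every }R.
\]
Apply Proposition \ref{relax}(b) at the times $\theta't_n$, with $s_n=(1-\theta')t_n-j$. It yields $u(t_n-i_n,x_n)-V(x_n)\to0$. By \eqref{rhoU}, this proves \eqref{onC}.

The function $\rho-U$ is bounded, so (ii) follows by taking $\mathcal C=\mathcal C_l$ and letting $l\to\infty$. For (iii), take $\mathcal C=\HH$, which is allowed by Proposition \ref{regular}.\qed

\subsection{General populations -- Proof of Theorem \ref{thmC}}

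We use the functions $\phi_x$ of case (a) in Lemma \ref{bumps}. Then $T(x,y;0)\le C(1+|x-y|)$ uniformly on $\M$. By \eqref{U} and compactness, each $S\in\HH$ carries one of finitely many seeds. Since $L_Sw\ge m_0\K*w$ for $w\ge0$, the constants in the proof of Lemma \ref{good} are uniform. That lemma therefore holds with $\G=\HH$ and a single $\Lambda$, which we use for all laws. Let $\mu_\PP$ be the corresponding time constants, and put $\bar\mu(v)=\sup_\PP\mu_\PP(v,0)\le C|v|$. By Proposition \ref{ident}, $\underline W=\{\bar\mu\le1\}$, and this is a neighborhood of $0$.

Fix $v$, and let $F_N(S)$ be $T(0,Nv;0)$ computed for the density $S$. If $(t,b)$ is a link for $S$, then $(t,b+\eps)$ is a link for all nearby densities, by Lemma \ref{basic}(b). So $F_N$ is upper semicontinuous. We claim that
\begin{equation}\label{semi}
\limsup_{n\to\infty}\frac1n\max_\HH F_n\le\bar\mu(v).
\end{equation}
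Let $S_n$ maximize $F_n$ on $\HH$. Let $\PP_n$ be the law of $S_n^{z+sv}$, where $(z,s)$ is uniform in $B_{\sqrt n}\times[0,n]$. For $z\in B_{\sqrt n}$ and $s\in[0,N]$, subadditivity gives
\[
F_n(S_n)\le\sum_{l<\lfloor n/N\rfloor}F_N\big(S_n^{z+(s+lN)v}\big)+C(\sqrt n+N).
\]
Averaging in $z$ and $s$, we get $F_n(S_n)/n\le N^{-1}\int F_N\md\PP_n+o(1)$.

Along a subsequence that realizes the upper limit in \eqref{semi}, $\PP_n$ converges weakly to a law $\PP'$ on $\HH$. This law is translation invariant because of the average over $B_{\sqrt n}$. By upper semicontinuity, the left-hand side of \eqref{semi} is at most $N^{-1}\int F_N\md\PP'$ for every $N$. Decompose $\PP'$ into ergodic laws and let $N\to\infty$. Dominated convergence proves \eqref{semi}.

If $\bar\mu(v)<1$, there is thus an $N$ with $1+\max_\HH F_N+\Lambda<N$. With this bound in place of Birkhoff's theorem, the proof of Proposition \ref{inner} applies to $S_0$ and $\underline W$. So does the proof of \eqref{onC}, with $\mathcal C=\HH$. In particular $\underline W\subset W[S_0]$, and the outer bound follows from Proposition \ref{outer}.

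Finally, let $S_0$ be Bohr almost periodic. Each $S\in\HH$ is then a uniform limit of translates of $S_0$. As a function of the density, $k(p)$ is translation invariant, nondecreasing and homogeneous of degree one. Since $m_0>0$, it is constant on $\HH$. Hence $W_\PP=W[S_0]$ for every $\PP$.\qed

\section{Counterexamples}\label{sec5}

\subsection{Dimension seven and higher -- Proof of Theorem \ref{thmD}(i)}\label{sec7}

We build a population with large regions that cannot sustain an outbreak on their own, but are eventually filled from outside. The filling is too slow to keep up with the front.

\emph{Step 1: a density that is not regular.} Let $\jx=(\ell^2+|x|^2)^{1/2}$ with $\ell\ge1$, and let $D_\K=\frac1{2d}\int|z|^2\K(z)\md z$. Note that $\jx\le\langle x-z\rangle(1+|z|)$. For $\alpha>0$, Taylor's formula gives, uniformly in $x$ and $\ell$,
\[
\K*\langle\cdot\rangle^{-\alpha}(x)=\jx^{-\alpha}\big(1-D_\K Q_\alpha\jx^{-2}+O(\jx^{-3})\big),\qquad Q_\alpha=\alpha\Big(d-(\alpha+2)\frac{|x|^2}{\jx^2}\Big).
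\]
For $d\ge7$ we have $Q_2\ge6$ and $Q_{5/2}-Q_2\ge\frac d2-\frac{13}4\ge\frac14$. Put
\[
h=\tfrac14D_\K\jx^{-2},\qquad\chi=\jx^{-5/2},\qquad s=\frac h{g(\K*h)}.
\]
Then $s=1+D_\K(Q_2+\frac18)\jx^{-2}+O(\jx^{-3})$. Fix $\ell$ so large that
\begin{equation}\label{hardy}
c\jx^{-2}\le s-1\le C\jx^{-2}\le1,\qquad s\,\K*\chi\le\chi.
\end{equation}
By Schur's test, $\RO(s/\sigma)\le1$. Yet $\K*h$ is a positive solution of $Z=\T_{s/\sigma}Z$. So Theorem \ref{thmA}(i) also fails for $d\ge7$ in the absence of \eqref{U}.

\emph{Step 2: the random population.} Let $\Pi_n$, $n\ge1$, be independent Poisson processes with intensities $16^{-nd}$. Delete $y\in\Pi_n$ if, for some $l\ge n$, another point of $\Pi_l$ lies within distance $8^l$ of $y$. Let $\Pi$ be the set of all remaining points, and set
\[
\sigma S_0(x)=\sup_{y\in\Pi}s(x-y).
\]
This field is stationary and ergodic, because it is a factor of a marked Poisson process.

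The events that $\Pi_n$ meets $\{16^n\le|y|\le2\cdot16^n\}$ are independent and have the same positive probability. The expected number of deleted points of $\Pi_n$ in this annulus is $O(2^{-nd})$. By the Borel--Cantelli lemmas, for infinitely many $n$ the annulus contains a point $x_n\in\Pi\cap\Pi_n$. Its distance to the rest of $\Pi$ is at least $8^n$. By \eqref{hardy}, there is $c_1>0$ such that, for these $n$ when large,
\[
\sigma S_0=s(\cdot-x_n)\quad\text{on }B_R(x_n),\qquad R:=c_18^n.
\]
For $y\in\Pi$, the function $\K*h(\cdot-y)$ is a bounded subsolution of $Z=\T Z$, so it lies below $\overline Z[S_0]$. By Proposition \ref{regular}(b), $\overline Z[S_0]=\underline Z[S_0]\le V$ almost surely. Hence $\RO>1$ and $U(0,x_n)\ge\sigma^{-1}g(\K*h(0))>0$.

\emph{Step 3: slow filling.} Move the origin to $x_n$, and put $\lambda=R^{-3/2}$. For large $n$ the data are supported outside $B_R$. Thus $f\le C_2\K*\one_{\R^d\setminus B_R}$, with $C_2$ independent of $n$. There is also $c_2>0$ such that $\widehat\omega(\lambda)/\sigma\le1-c_2\lambda$ for small $\lambda$. Suppose that $w\ge0$ satisfies
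\begin{equation}\label{superw}
w\ge C_2+2\ \text{ outside }B_R,\qquad(1-c_2\lambda)\,s\,\K*w\le w\ \text{ in }B_R.
\end{equation}
Use $\sigma S_0g\le2$ outside $B_R$ and $g(z)\le z$ inside. We find that $e^{\lambda t}\K*w$ is a supersolution of \eqref{volt}.

Let $E(x)=\sum_{l=1}^d\cosh(c_3\sqrt\lambda\,x\cdot\mathbf e_l)$. For a small fixed $c_3>0$ we have $\K*E\le(1+c_2\lambda/2)E$. Hence
\[
(1-c_2\lambda)s\,\K*E-E\le\big(C\jx^{-2}-c_2\lambda/2\big)E\le C_3\lambda^{-5/4}\chi.
\]
The last inequality holds because the middle term is positive only where $\jx\le C\lambda^{-1/2}$, and $E$ is bounded there. By \eqref{hardy}, we also have $(1-c_2\lambda)s\,\K*\chi-\chi\le-c_2\lambda\chi$. Therefore
\[
w=2(C_2+2)\,e^{-c_3R\sqrt{\lambda/d}}\Big(E+\frac{C_3}{c_2}\lambda^{-9/4}\chi\Big)
\]
satisfies \eqref{superw}. Return to the original coordinates and take $t_n=1/\lambda=R^{3/2}$. We obtain
\[
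u(t_n,x_n)\le CR^{27/8}e^{-cR^{1/4}}\to0.
\]
Finally, $|x_n|/t_n\le C(16/8^{3/2})^n\to0$.\qed

\subsection{Thin kernels and large holes -- Proof of Theorem \ref{thmD}(ii)}

We surround the outbreak by empty moats on a sparse sequence of scales, and we leave straight corridors between them.

\emph{Step 1: construction.} The constant density $M$ carries a seed $(\psi,\nu)$, supported in some $\overline B_R$. Call $y$ \emph{full} if $S_0=M$ on $B_R(y)$. Call it \emph{lit} at time $t$ if $\uu(t)\ge\delta_0\psi(\cdot-y)$. Since $\K>0$ a.e., \eqref{step} and \eqref{ignite} provide for each $\ell$ a time $\Theta(\ell)>0$, independent of $S_0$, with the following property. If a full point is lit at time $t$, then every full point within distance $\ell$ of it is lit at time $t+\Theta(\ell)$.

Choose inductively integers $P_n$, with $P_1\ge8R$ and $P_{n+1}/P_n$ an odd integer. We take them so large that, with $w_n=2^{-n-2}P_n$,
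\[
\int_{|z|\ge w_n}\K\le e^{-n^2P_n},\qquad P_{n+1}\ge4(n+1)^3\big(P_n+\Theta(2P_n)\big).
\]
The first condition can be met because all exponential moments of $\K$ are finite.

Let $(z_n)$ be Haar distributed on the compact group $\varprojlim\R^d/P_n\Z^d$. Since $\R^d$ has dense image in this group, it acts ergodically. Let $\Delta_n(x)$ be the distance in the maximum norm from $x$ to $z_n+P_n\Z^d$. The \emph{moats of level $n$} form the set
\[
\{x:\ P_n/4\le\Delta_n(x)\le P_n/4+w_n\}.
\]
Put $S_0=0$ on all moats, and $S_0=M$ elsewhere.

\emph{Step 2: fast periods.} The probability that a moat of level $n$ meets $B_{P_n/n^2}$ is $O(n^{-2})$. So almost surely, for all large $n$, the moats of level greater than $n$ avoid $B_{P_{n+1}/(n+1)^2}$.

Choose $y_n$ with $|y_n|\le P_n$ and $(y_n-z_n)\cdot\mathbf e_2\equiv P_n/2$ modulo $P_n$. Because the ratios of the periods are odd, $\Delta_l=P_l/2$ on the line $y_n+\R\mathbf e_1$ for all $l\le n$. This line is therefore at distance at least $P_1/8\ge R$ from the moats of level at most $n$. Let $N_n=\lfloor P_{n+1}/(2(n+1)^2)\rfloor$. For all $n\ge n_0$, with $n_0$ random, the points $y_n+l\mathbf e_1$ with $0\le l\le N_n$ are full. In particular, $\RO>1$.

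Since $V>0$, the point $y_{n_0}$ is lit at some time $t_0$. Then $y_n+N_n\mathbf e_1$ is lit at time $t_0+\Theta(2P_n)+N_n\Theta(1)$. As $P_n+\Theta(2P_n)=o(N_n)$, we obtain
\[
\limsup_{t\to\infty}\frac{X(t)}t\ge\frac1{\Theta(1)}\qquad\text{whenever }\eps\le Mg(\delta_0\psi(0)).
\]

\emph{Step 3: slow periods.} We have $\PP(\Delta_n(0)\le P_n/8)=4^{-d}$ for every $n$. The invariant event $\{\liminf\Delta_n(0)/P_n\le1/8\}$ thus has positive probability, and hence probability one. So, for infinitely many $n$, the ball $B_{R_0}$ lies in a cube of side $P_n/2$ that is surrounded by a moat of width $w_n$.

Let $A(t)$ be the supremum of $u(t,\cdot)$ outside the union of this cube and its moat. The moat is uninhabited, so \eqref{volt} gives
\[
A(t)\le Ce^{-n^2P_n}+M\int_0^t\omega(i)A(t-i)\md i.
\]
By \eqref{lam}, $A(t)\le2Ce^{\lambda_1t-n^2P_n}$. Hence $A(nP_n)\to0$, and $X(nP_n)\le CP_n$ along this sequence. This proves that $\liminf X(t)/t=0$.\qed

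\section{Perspectives and open problems}

\subsubsection*{The size of the holes}
Theorem \ref{thmD}(ii) shows that thin kernels require some condition on the holes when $d\ge2$. We do not claim that (H4)(c) is the weakest one. Arbitrary holes with a thin kernel in dimension one are not covered. Neither are holes with a compactly supported kernel, which raise questions of percolation.

\subsubsection*{Sharper asymptotics and waves}
Under ergodicity alone, our method locates the front up to $o(t)$. A rate would require a mixing assumption, and should depend on how far apart the most favorable towns are. The two bounds of Theorem \ref{thmC} are shown to agree only for almost periodic densities. Finally, Theorem \ref{thmA}(iii) bounds the width of the front in time but not in space, and the existence of transition waves asked for in \cite{FRZ} is not settled here.

\begin{thebibliography}{99}
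\bibitem{BN} H. Berestycki and G. Nadin, Asymptotic spreading for general heterogeneous Fisher--KPP type equations, \emph{Mem. Amer. Math. Soc.} 280 (2022).
\bibitem{Boivin} D. Boivin, First passage percolation: the stationary case, \emph{Probab. Theory Related Fields} 86 (1990), 491--499.
\bibitem{CP} F. Comets and S. Popov, On multidimensional branching random walks in random environment, \emph{Ann. Probab.} 35 (2007), 68--114.
\bibitem{Diekmann} O. Diekmann, Run for your life. A note on the asymptotic speed of propagation of an epidemic, \emph{J. Differential Equations} 33 (1979), 58--73.
\bibitem{Ducasse} R. Ducasse, Threshold phenomenon and traveling waves for heterogeneous integral equations and epidemic models, arXiv:1902.01072.
\bibitem{DG} A. Ducrot and T. Giletti, Convergence to a pulsating travelling wave for an epidemic reaction-diffusion system with non-diffusive susceptible population, \emph{J. Math. Biol.} 69 (2014), 533--552.
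\bibitem{FRZ} G. Faye, J.-M. Roquejoffre and M. Zhang, Spreading properties in Kermack--McKendrick models with nonlocal spatial interactions -- A new look, arXiv:2304.11873.
\bibitem{FRZ2} G. Faye, J.-M. Roquejoffre and M. Zhang, Sharp asymptotics for a transport model with a nonlocal condition of the Fisher--KPP type at the boundary, arXiv:2609.03869.
\bibitem{FG} J. G\"artner and M. I. Freidlin, On the propagation of concentration waves in periodic and random media, \emph{Soviet Math. Dokl.} 20 (1979), 1282--1286.
\bibitem{Kingman} J. F. C. Kingman, The ergodic theory of subadditive stochastic processes, \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.
\bibitem{Krengel} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.
\bibitem{LZ} X. Liang and T. Zhou, Spreading speeds of nonlocal KPP equations in almost periodic media, \emph{J. Funct. Anal.} 279 (2020), 108723.
\bibitem{RT} L. Rossi and O. Tough, Sharp dimension threshold for unique FKPP steady states and BBM recurrence, arXiv:2610.17121.
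\bibitem{Schreiber} S. J. Schreiber, On growth rates of subadditive functions for semiflows, \emph{J. Differential Equations} 148 (1998), 334--350.
\bibitem{SS} R. Sturman and J. Stark, Semi-uniform ergodic theorems and applications to forced systems, \emph{Nonlinearity} 13 (2000), 113--143.
\bibitem{Sznitman} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\bibitem{Thieme} H. R. Thieme, Asymptotic estimates of the solutions of nonlinear integral equations and asymptotic speeds for the spread of populations, \emph{J. Reine Angew. Math.} 306 (1979), 94--121.
\bibitem{Weinberger} H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002), 511--548.
\bibitem{YZhang} Y. Zhang, Asymptotic behavior of a nonlocal KPP equation with a stationary ergodic nonlinearity, arXiv:1411.5423.
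\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s, Homogenization for space-time-dependent KPP reaction-diffusion equations and G-equations, arXiv:2202.08254.
\bibitem{Zlatos} A. Zlato\v s, Homogenization for time-periodic KPP reactions, arXiv:2203.15962.
\end{thebibliography}

\end{document}
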